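\documentclass[fleqn,a4paper,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\trans}{\mathfrak t}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Classification and integrability of cohomogeneity-one membranes
in Minkowski spacetime of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Nambu-Goto membranes (timelike hypersurfaces) of
cohomogeneity one in Minkowski spacetime of arbitrary dimension, and
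decide for each symmetry whether the equation of motion can be solved by
quadratures. Null orbits and non-proper actions are allowed. There are
six types. Apart from the boost-rotation type and its Euclidean
analogues, all are solved explicitly. These include a non-Abelian type
whose reduced equation is not the geodesic equation of any metric. For
the remaining symmetries we prove that the orbit space has no non-trivial
Killing tensor of any rank, and that a cone is the only solution
expressible by quadratures. In four dimensions exactly one symmetry class
is non-integrable.
\end{abstract}

\maketitle

\section{Introduction}

Strings and domain walls in cosmology, and branes in string theory, are
described to a first approximation by the Nambu-Goto action. Its
equations of motion are nonlinear partial differential equations, and
symmetry is the main source of exact solutions. A world-volume is of
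cohomogeneity one when spacetime Killing vectors sweep out hypersurfaces
in it. The equations then become ordinary differential equations on the
space of orbits. One would like to know which symmetries occur, and for
which of them the reduced equations can be solved.

For strings in flat spacetime both questions have been answered. The
reduced equation is a geodesic equation, as in the theory of Hsiang and
Lawson \cite{HL}. It is integrable for every Killing vector, in four
dimensions \cite{IK,KKIstring} and in all dimensions \cite{Ida}. Null
Killing vectors were treated in Ref.~\cite{KKMI}. Morisawa et al.\
\cite{MHKI} used this kind of integrability as a probe of hidden symmetry
and suggested extending it to membranes.

Kozaki, Koike and Ishihara \cite{KKI} classified the symmetries of
cohomogeneity-one membranes in four-dimensional Minkowski spacetime. They
argued that the motion is again geodesic, and solved it for Bianchi type
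VII$_0$. Hasegawa and Ida \cite{HI}, assuming a free and proper action
with non-null orbits, found that a non-Abelian group can add a force term
to the geodesic equation. Several exact families in arbitrary dimension
are due to Hoppe \cite{Hoppe94,Hoppe21,Hoppe22}. Actions on Minkowski
spacetime with orbits of codimension one are studied in Ref.~\cite{BDV},
whereas membranes require codimension two. Static solutions with compact
symmetry are minimal hypersurfaces of Euclidean space, which have been
analyzed by phase-plane methods \cite{BDG,Wang}. To our knowledge, the
classification has been open in higher dimensions, and the question of
integrability has been open even in four.

In this paper we settle both problems. By a membrane we mean a timelike
hypersurface that solves the Nambu-Goto equation. Our results for
Minkowski spacetime of any dimension $D\ge3$ are the following.
\begin{itemize}
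\item[(A)] Near each point of an open dense subset, a cohomogeneity-one
membrane is congruent to the product of a Euclidean space and a membrane
of one of the six types in Table~\ref{tab}.
\item[(B)] Types I--IV are solved by quadratures. Type VI is given
explicitly in terms of a Euclidean minimal hypersurface. That
hypersurface is also given by quadratures, unless its symmetry orbits are
hypersurfaces of spheres with $g\ge2$ distinct principal curvatures.
\item[(C)] For type V, and for those Euclidean cases with $g\ge2$, the
reduced equation is a geodesic equation. Its only Killing tensors are the
constant multiples of powers of the metric, and its only solution
expressible by quadratures is a cone.
\end{itemize}
We also show that for type IV with $a\neq0$ and $D\ge4$ no choice of
metric on the orbit space removes the force term of Ref.~\cite{HI}.

Section~\ref{sec:red} gives a form of the reduced equation that is valid
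for all orbits. Statements (A), (B) and (C) are proved in
Secs.~\ref{sec:class}, \ref{sec:sol} and \ref{sec:non}, respectively.
Section~\ref{sec:sum} relates them to the four-dimensional classes. An
algebraic criterion needed for (C) is proved in the Appendix.

\section{Reduction of the equation of motion for arbitrary orbits}
\label{sec:red}

We reduce the equation of motion itself, since substituting a symmetric
ansatz in the action can give a wrong result \cite{HI}. Write the
world-volume $\Sigma$ as $\Phi=0$. It is timelike when
$Q:=\langle d\Phi,d\Phi\rangle>0$. The Nambu-Goto equation
$\nabla\cdot(\nabla\Phi/\sqrt Q)=0$ reads
\begin{equation}
 Q\,\Box\Phi-\tfrac12\langle d\Phi,dQ\rangle=0\qquad\text{on }\Sigma .
 \label{NG}
\end{equation}

Suppose that a Lie algebra of Killing vectors is tangent to $\Sigma$, with
orbits of dimension $N:=D-2$ in $\Sigma$. The normal exponential map of
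$\Sigma$ is an equivariant local diffeomorphism, so the nearby orbits also
have dimension $N$. They are locally the level sets of two invariant
functions $x^1,x^2$. The quantities
\begin{equation}
 h^{pq}:=\langle dx^p,dx^q\rangle,\qquad b^p:=\Box x^p
\end{equation}
are invariant, hence functions of $x^1,x^2$. An orbit is timelike, null or
spacelike according as $\Delta:=\det h^{pq}$ is positive, zero or negative.

The membrane projects to a curve in the $(x^1,x^2)$ plane, which we call
its profile. Take $\Phi=x^2-f(x^1)$ and $n_p=(-f',1)$, so that
$Q=h^{pq}n_pn_q$. The coefficient of $f''$ in Eq.~\eqref{NG} is
$(h^{1p}n_p)^2-Qh^{11}=-\Delta$. Therefore
\begin{equation}
 \Delta\,f''=Q\,b^pn_p-\tfrac12\,h^{rs}(\partial_sh^{pq})\,n_pn_qn_r .
 \label{red}
\end{equation}
This requires no condition on the isotropy or on the causal character of
the orbits.

\section{Classification in Minkowski spacetime}
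\label{sec:class}

In this section we prove (A). We use the coordinates
$ds^2=-du\,dv+d\bx\cdot d\bx$ with $\bx\in E^{D-2}$. The Killing vectors are
the translations $\bP_u$, $\bP_v$, $\bP_c=c\cdot\partial_{\bx}$, the rotations
$\bL_{de}=(d\cdot\bx)\bP_e-(e\cdot\bx)\bP_d$, and
\begin{equation}
 \bK=u\partial_u-v\partial_v,\quad
 \bN_d=u\bP_d+2(d\cdot\bx)\bP_v,\quad
 \bar\bN_d=v\bP_d+2(d\cdot\bx)\bP_u ,
\end{equation}
where $c,d,e\in E^{D-2}$. We shall need
\begin{equation}
 [\bP_u,\bN_d]=\bP_d,\quad [\bP_c,\bN_d]=2(c\cdot d)\bP_v,\quad
 [\bN_d,\bar\bN_e]=2(d\cdot e)\bK+2\bL_{de}.
 \label{comm}
\end{equation}

\begin{table}[ht]
\setlength{\tabcolsep}{0.6em}
\begin{tabular}{lll}
\hline\hline
Type & Symmetry & Invariants $x^1$, $x^2$\\
\hline
I & $\mathfrak{so}(N+1)$ & $t$, \ spatial radius $r$\\
II ($D=3$) & $\partial_\varphi+a\partial_t$ & $q=r^2$, \ $w=t-a\varphi$\\
 & $\bN_1+a\bP_u$ \ ($a\ne0$) &
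 $q=x-\frac{u^2}{2a}$, \ $w=v-\frac{2ux}{a}+\frac{2u^3}{3a^2}$\\
III & $\bN_i-a_i\bP_i$ \ ($i=1,\dots,N$) &
 $u$, \ $V=v-\sum_i x_i^2/(u-a_i)$\\
IV & $\bN_1,\dots,\bN_{N-1}$, \ $\bK+a\bP_y$ &
 $w=y-a\ln|u|$, \ $q=|\bx'|^2-uv$\\
V & $\mathfrak{so}(k,1)\oplus\mathfrak{so}(l+1)$ \ ($k,l\ge1$) &
 $q=|\bx'|^2-uv$, \ $r=|\by|$\\
VI & contains $\partial_t$ or $\bP_v$ & see Eq.~\eqref{VI}\\
\hline\hline
\end{tabular}
\caption{Cohomogeneity-one membranes, with flat Euclidean factors omitted.
The numbers $a$, $a_i$ are constants. In type II, $(r,\varphi)$ are polar
coordinates. In type IV, $\bx=(\bx',y)\in E^{N-1}\times E^1$. In type V,
$\bx=(\bx',\by)\in E^{k-1}\times E^{l+1}$.}
\label{tab}
\end{table}

Type VI consists of static membranes and travelling waves,
\begin{equation}
 \Sigma=\R_t\times\Sigma_0\qquad\text{or}\qquad
 \Sigma=\{(u,v,\bx)\,|\,\bx\in\phi_u(\Sigma_0)\}.
 \label{VI}
\end{equation}
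Here $\phi_u$ is a path of Euclidean motions and $\Sigma_0$ is a minimal
hypersurface of Euclidean space. Up to a flat factor, $\Sigma_0$ is a
hyperplane, a screw-invariant surface in $E^3$, or a union of orbits of a
linear group that are hypersurfaces of concentric spheres.

From now on $\g$ is the algebra of \emph{all} Killing vectors tangent to
$\Sigma$ near a given point. On an open dense set its dimension and that
of its orbits are locally constant, and we work there. The orbits near
$\Sigma$ have codimension at most two in spacetime. Let
$\trans\subset\g$ be the ideal of translations. We assume $\trans=0$ until
Sec.~\ref{sec:trans}.

\subsection{Division into three cases}

Every Killing vector has a Jordan decomposition
$\bxi=\bxi_e+\bxi_h+\bxi_n$ into commuting elliptic, hyperbolic and
nilpotent Killing vectors. The part $\bxi_e$ is a rotation about some
point, and $\bxi_h$ is conjugate to a multiple of $\bK$. The adjoint action
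of each part is a polynomial in $\mathrm{ad}\,\bxi$. Hence the parts of an
element of $\g$ normalize $\g$. We claim that one of the following holds:
\begin{itemize}
\item[(i)] some element of $\g$ has $\bxi_h\neq0$;
\item[(ii)] a null coordinate $u$ is invariant under $\g$;
\item[(iii)] all $\bxi_h$ vanish and $\g=\mathfrak s\oplus\mathfrak z$, with
$\mathfrak s$ compact semisimple and $\mathfrak z$ central.
\end{itemize}

Suppose that (i) fails. Then a Levi factor of $\g$ is compact. If the ideal
$\mathfrak n=[\g,\mathrm{rad}\,\g]$ vanishes, we have (iii). Otherwise,
recall that $\mathfrak n$ consists of nilpotent elements. Since $\trans=0$,
their Lorentz parts form a nonzero algebra of null rotations. This algebra
fixes a unique null direction, say that of $\bP_v$, and so $\g$ preserves
that direction. As (i) fails, $\g$ fixes the vector $\bP_v$. Thus $\bxi u$
is a constant for each $\bxi\in\g$, and it vanishes for commutators.

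A nonzero element of $\mathfrak n$ therefore has the form
$\bN_d+\bP_c+\gamma\bP_v$ with $d\ne0$. If some $\bxi\in\g$ had $\bxi u=1$,
then $\bxi_n=\bP_u+\bN_{d'}+\bP_{c'}+\gamma'\bP_v$, and
\begin{equation}
 [\bxi_n,\,\bN_d+\bP_c+\gamma\bP_v]=\bP_d+\text{const}\cdot\bP_v
 \label{obstr}
\end{equation}
would be a nonzero translation in $\g$. Hence (ii) holds.

\subsection{Symmetry containing a boost}

In case (i) we may assume that $\bK$ normalizes $\g$. Then
$\g=\g_{-1}+\g_0+\g_1$ splits into eigenspaces of $\mathrm{ad}\,\bK$. The
elements of $\g_0$ are sums of a multiple of $\bK$ and a Euclidean motion
of $\bx$, and at least one of them involves $\bK$. Exchanging $u$ and $v$
if necessary, we take $\dim\g_{-1}\le\dim\g_1$. Since $\trans=0$, a shift of
the origin of $\bx$ gives
\begin{equation}
 \g_1=\{\bN_d\,|\,d\in\V\},\qquad
 \g_{-1}=\{\bar\bN_e+\lambda(e)\bP_u\,|\,e\in\V'\}
\end{equation}
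for some subspaces $\V,\V'$ and a linear form $\lambda$. If $\V'\ne0$, choose
a nonzero $d\in\V$. By Eq.~\eqref{comm}, $\g_1$ contains
\begin{equation}
 \bigl[[\bN_d,\bar\bN_e+\lambda(e)\bP_u],\bN_d\bigr]
 =4(d\cdot e)\bN_d-2|d|^2\bigl(\bN_e+\lambda(e)\bP_v\bigr).
\end{equation}
Thus $\V'\subset\V$ and $\lambda=0$. Moreover $\bK\in\g$ in that case, as one
sees by taking $d=e$ in Eq.~\eqref{comm}.

Write $\bx=(\bx',\by)\in\V\oplus\V^\perp$. Because $\g_0$ normalizes $\g_1$, it
acts on $\bx'$ by rotations about the origin. Hence $q=|\bx'|^2-uv$ is
invariant under $\g$. Its level sets are not membranes: for
$\Phi=q-\text{const}$ we have $Q=4q$, and the left side of Eq.~\eqref{NG} is
$2(\dim\V+1)Q$. So $\Sigma$ is not a single orbit, and the orbits have
codimension exactly two.

Where $u\neq0$, the orbits of $\g_1$ are the level sets of $(q,u,\by)$. If
$\g_{-1}\ne0$, it is tangent to the orbits of $\g_1+\R\bK$ and adds no new
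direction. Consequently the orbits of $\g_0$ in the space of
$(\ln|u|,\by)$ are hypersurfaces. The action there is by Euclidean motions
whose linear parts fix the first axis, and $\ln|u|$ is not invariant.

A homogeneous hypersurface of Euclidean space is a hyperplane or a round
cylinder $S^l\times E^j$ with $l\ge1$, $j\ge0$ \cite{Segre}. For hyperplanes
the second invariant is $y-a\ln|u|$, where $y$ is one Cartesian component
of $\by$. For cylinders, all unit normals have the same component along the
first axis. They fill a sphere, so this component is zero. The second
invariant is then the distance of $\by$ from an affine subspace. Any
direction of $\by$ that does not enter the invariant would lie in $\trans$.
We obtain types IV and V.

\subsection{Symmetry preserving a null coordinate}

In case (ii), since $\bP_v\notin\g$, we may write $\Sigma$ as
$v=F(u,\bx)$. The orbits in $\Sigma$ are the slices $u=\text{const}$. A full
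orbit of the group generated by $\g$ is a complete Riemannian manifold. Its
projection to $E^N$ is a local isometry, hence a global one. So
$F(u,\cdot)$ extends to all of $E^N$.

The group moves $\bx$ by Euclidean motions and adds affine functions of
$\bx$ to $v$. The Hessian of $F(u,\cdot)$ thus has eigenvalues independent
of $\bx$. It is bounded and its trace is constant, so its entries are
bounded harmonic functions. By Liouville's theorem they are constant, and
\begin{equation}
 F=\bx\cdot S(u)\bx+2\,\beta(u)\cdot\bx+f(u)
\end{equation}
with $S$ symmetric. The function $\Phi=v-F$ is invariant, because $\bxi\Phi$
is independent of $v$ and vanishes on $\Sigma$. Hence
$Q=4F_{,u}+|\nabla F|^2$ depends only on $u$, which gives
\begin{equation}
 S'+S^2=0,\qquad \beta'+S\beta=0 .
\end{equation}
It follows that $S$ is diagonal in a fixed orthonormal basis, with entries
$1/(u-a_i)$ or $0$. A zero entry would give the translation
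$\bP_i+2\beta_i\bP_v\in\g$. Therefore $\beta_i\propto1/(u-a_i)$ for all $i$,
and a shift of $\bx$ removes $\beta$. This is type III.

\subsection{Reductive symmetry}
\label{sec:reductive}

In case (iii), let $\mathfrak z_e$ and $\uu$ be the spaces of elliptic and
nilpotent parts of the elements of $\mathfrak z$. They are Abelian and
commute with each other and with $\g$. The algebra
$\kk=\mathfrak s+\mathfrak z_e$ generates a group with compact closure. Its
fixed points form a timelike affine subspace $\A$, and spacetime splits as
$\A\times\W$ with $\W$ Euclidean. The nilpotent algebra $\uu$ preserves this
splitting, so it acts on $\A$ only. We have $\g\subset\uu\oplus\kk$, and $\g$
projects onto both summands. Let $c_\A$ and $c_\W$ be the codimensions of
the generic orbits of $\uu$ in $\A$ and of $\kk$ in $\W$. Then
$c_\A+c_\W\le2$, and $c_\W\ge1$ unless $\W=0$.

Suppose first that $\uu\oplus\kk$ has the same orbits as $\g$. By the
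maximality of $\g$ the two algebras coincide. If $\uu=0$, then $\dim\A=1$ and
$c_\W=1$, which is type I. If $\uu\ne0$, it fixes a null vector $\bP_v$
tangent to $\A$. Unless we are in case (ii), some element of $\uu$ moves
$u$. Since $\uu$ is Abelian and contains no translation, Eq.~\eqref{obstr}
gives $\dim\uu=1$. A null rotation needs $\dim\A\ge3$, so $c_\A=2$ and $D=3$.
A shift of the origin brings the generator to the form $\bN_1+a\bP_u$,
which is type II.

Suppose next that $\uu\oplus\kk$ has larger orbits than $\g$. Then $\W\neq0$,
so $c_\W=1$ and $c_\A=0$. Commuting Killing vectors with an open orbit have
constant inner products, and so are parallel by the Koszul formula. Thus
$\uu$ consists of all translations of $\A$. Counting dimensions, the ideal
$\kk_0=\g\cap\kk\supset\mathfrak s$ of $\kk$ has orbits of codimension one in
the unit sphere of $\W$.

Some $\boldsymbol\zeta\in\mathfrak z_e$ is transverse to these orbits at one
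point, and hence everywhere, because $\kk$ is transitive on the sphere.
Consider the 1-form that vanishes on $\kk_0$ and equals $1$ on
$\boldsymbol\zeta$. It has no zeros, and it is closed because all
commutators lie in $\kk_0$. The sphere is therefore a circle, and
$\kk=\mathfrak{so}(2)$. The kernel of $\g\to\kk$ consists of translations,
so $\dim\g=\dim\A=1$. The generator is $\partial_\varphi+a\partial_t$, which
is again type II.

\subsection{Symmetry containing translations}
\label{sec:trans}

Now let $\trans\ne0$. If $\trans$ is spacelike, $\Sigma$ is the product of
$\trans$ and a membrane in $\trans^\perp$ that has no tangent translation.
This factor is not a straight line, so $\dim\trans^\perp\ge3$. Its
cohomogeneity is at most one, and the preceding subsections apply to it.
If $\trans$ contains a timelike vector, $\Sigma$ is the product of $\trans$
and a Euclidean minimal hypersurface of cohomogeneity at most one.

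Otherwise $\trans$ contains exactly one null direction, that of $\bP_v$, and
$\g$ preserves it. For $\Phi=\Phi(u,\bx)$, Eq.~\eqref{NG} contains no
$u$-derivative. It says that each slice $\Sigma_u\subset E^{D-2}$ is minimal.
If $u$ is invariant, the slices are homogeneous and minimal, hence
hyperplanes. If not, a flow in $\g$ maps one slice isometrically onto its
neighbours, and the stabilizer of a slice acts on it with cohomogeneity at
most one. Either way $\Sigma$ has the form \eqref{VI}.

It remains to list the Euclidean hypersurfaces $\Sigma_0$. After the
tangent translations are split off, the symmetry algebra embeds in an
orthogonal algebra. It thus has the form (iii), and the argument of
Sec.~\ref{sec:reductive} applies with $\A$ Euclidean and $\uu$ made of
translations. The second alternative there gives a screw motion of $E^3$.
The first gives a linear action with orbits of codimension at most two.
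Spheres are not minimal, so either the orbits are hypersurfaces of
spheres, or the remaining factor is a point of $E^1$ and $\Sigma_0$ is a
hyperplane. This proves (A).

\section{Exact solutions}
\label{sec:sol}

We now prove (B). Below, $C$, $r_0$ and $w_0$ are constants.

\subsection{Types I, II, III and VI}

For type I we have $h^{pq}=\mathrm{diag}(-1,1)$ and $b^p=(0,N/r)$. For
Euclidean hypersurfaces of revolution about the $z$ axis, which are the
case $g=1$, we have $h^{pq}=\mathrm{diag}(1,1)$ and the same $b^p$.
Equation~\eqref{red} integrates to
\begin{equation}
 (dr/dt)^2=1-(r/r_0)^{2N},\qquad (dr/dz)^2=(r/r_0)^{2N}-1,
\end{equation}
respectively. These are the familiar collapsing spheres \cite{CT} and
catenoids, to which the hyperplanes $z=\text{const}$ must be added.

For a screw motion along $t$ ($\epsilon=-1$), or along $z$ in $E^3$
($\epsilon=1$, $w=z-a\varphi$), we have
$h^{pq}=\mathrm{diag}(4q,\epsilon+a^2/q)$ and $b^p=(4,0)$. The equation says
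that $2qw'/\sqrt Q=C$, that is,
\begin{equation}
 \Bigl(\frac{dw}{dq}\Bigr)^2=\frac{C^2(\epsilon q+a^2)}{4q^2(q-C^2)} .
\end{equation}
For $\bN_1+a\bP_u$ we have $h^{pq}=\mathrm{diag}(1,8q/a)$ and $b^p=0$. Then
$2qw''=w'$, so the profiles are $(w-w_0)^2=Cq^3$ and $q=\text{const}$.
These are the classical helicoidal minimal surfaces and strings of the
kind solved in Ref.~\cite{KKIstring}.

For type III, $h^{11}=h^{22}=0$, $h^{12}=-2$ and
$b^p=(0,-2\sum_i(u-a_i)^{-1})$. Thus $Q=4V'$ and
$V''=2V'\sum_i(u-a_i)^{-1}$, and the general solution is
\begin{equation}
 v=\sum_{i=1}^N\frac{x_i^2}{u-a_i}+C\int\prod_{i=1}^N(u-a_i)^2\,du,
 \qquad C>0 .
 \label{III}
\end{equation}
When all $a_i$ are equal this is the solution of
Refs.~\cite{Hoppe94,KKI,Hoppe21}.

Finally, Sec.~\ref{sec:trans} shows that Eq.~\eqref{VI} is a solution for
every minimal $\Sigma_0$ and every path $\phi_u$, whether or not $\phi_u$
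retains the symmetry. It includes the plane travelling waves on domain
walls \cite{VV}.

\subsection{Type IV}

The invariants $(w,q)$ give
\begin{equation}
 h^{11}=1,\quad h^{12}=-2a,\quad h^{22}=4q,\quad b^p=(0,\,2N+2).
\end{equation}
The profiles $w=\text{const}$ are travelling waves. For the others put
$X=q-a^2$ and $Y=X'+2a$, where the prime is $d/dw$. Then $\Delta=4X$ and
$Q=Y^2+4X$, and Eq.~\eqref{red} becomes
\begin{equation}
 X'=Y-2a,\qquad 2XY'=(N+1)Y^2-2aY+4NX .
 \label{IV}
\end{equation}
No timelike solution has $X\equiv0$. Where $X\ne0$, Eq.~\eqref{IV} implies
$Q'/Q=[(N+1)Y-2a]/X$. Define
\begin{equation}
 \epsilon=\mathrm{sgn}\,X,\qquad \sigma=|4X/Q|^{1/(2N)},\qquad
 W=\sigma|X|^{1/2}.
\end{equation}
Then $\sigma'/\sigma=-Y/(2X)$ and $W'/W=-a/X$. We introduce a parameter
$\tau$ by $dw=-\epsilon W\sigma^{N-2}d\tau$. Since
$\sqrt Q=2W/\sigma^{N+1}$, we get $d\sigma/d\tau=Y/\sqrt Q$, and the system
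becomes triangular:
\begin{equation}
 \Bigl(\frac{d\sigma}{d\tau}\Bigr)^2=1-\epsilon\sigma^{2N},\qquad
 \frac{dW}{d\tau}=a\sigma^N .
\end{equation}
The function $\sigma$ is not constant, because $Y\equiv0$ would force
$X\equiv0$. The general solution is therefore
\begin{equation}
 W=a\int\frac{\sigma^N\,d\sigma}{\sqrt{1-\epsilon\sigma^{2N}}},\qquad
 w=-\epsilon\int\frac{W\sigma^{N-2}\,d\sigma}{\sqrt{1-\epsilon\sigma^{2N}}},
 \qquad q=a^2+\frac{\epsilon W^2}{\sigma^2}.
 \label{IVsol}
\end{equation}
It has two integration constants, and the same branch of the root is taken
in both integrals. For $a=0$, $W$ is constant and we recover the timelike
solutions of Ref.~\cite{Hoppe22}.

For $a\ne0$, take both integrals from $\sigma=0$. Then $X$ and $w$ are power
series in $\mu=\epsilon\sigma^{2N}$, with
\begin{equation}
 X=\frac{a^2\mu}{(N+1)^2}+O(\mu^2),\quad
 w=-\frac{a\mu}{2N(N+1)}+O(\mu^2),\quad
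 Q=\frac{4a^2}{(N+1)^2}+O(\mu).
\end{equation}
This is an analytic timelike membrane whose orbits change from spacelike
to timelike through a null orbit at $\mu=0$.

\subsection{Absence of a geodesic description for type IV}

We show that \emph{for $a\ne0$ and $N\ge2$ there is no metric, on any open
part of the orbit space, whose unparametrized geodesics are the solutions
of Eq.~\eqref{IV}}. We use the linear criterion of R.~Liouville
\cite{BDE}, which can be derived as follows.

Suppose that $X''=F(w,X,X')$ is the Euler-Lagrange equation of the line
element $L\,dw$ of a metric. Differentiating that equation with respect to
$X'$ gives $(\mathcal D+F_{,X'})L_{,X'X'}=0$, where
$\mathcal D=\partial_w+X'\partial_X+F\partial_{X'}$. Up to sign, $L_{,X'X'}$ is
the determinant of the metric divided by $L^3$. Hence
$\Psi=|L_{,X'X'}|^{-2/3}$ is locally a nonzero polynomial of degree at most
two in $X'$, and
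\begin{equation}
 \mathcal D\Psi=\tfrac23F_{,X'}\Psi .
\end{equation}
Write $\Psi=\alpha Y^2+\beta Y+\gamma$, $n=N+1$ and $\vartheta=X\partial_X$.
For Eq.~\eqref{IV}, the coefficients of $Y^3,\dots,Y^0$ give
\begin{align}
 (\vartheta+n/3)\,\alpha&=0,\\
 (\vartheta-n/6)\,\beta&=2a(\vartheta+2/3)\,\alpha-X\alpha_{,w},\\
 (\vartheta-2n/3)\,\gamma&=2a(\vartheta+1/6)\,\beta-X(\beta_{,w}+4N\alpha),\\
 0&=2a(\vartheta-1/3)\,\gamma-X(\gamma_{,w}+2N\beta).\label{last}
\end{align}

On a rectangle with $X\ne0$, the first three equations express
$\alpha,\beta,\gamma$ as finite sums of terms $|X|^e(\ln|X|)^j$ with
coefficients depending on $w$. The lowest exponent is $e=-n/3$, $n/6$ or
$2n/3$, according as the first nonzero function is $\alpha$, $\beta$ or
$\gamma$. It carries no logarithm, because these three numbers are
distinct. For $n\ge3$ none of the factors $e+2/3$, $e+1/6$, $e-1/3$
vanishes. The terms with an explicit factor $X$ have higher exponents. So
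a nonzero term $|X|^e$ is passed from each equation to the next, and it
survives on the right side of Eq.~\eqref{last}. This is a contradiction.

\section{Non-integrable symmetries}
\label{sec:non}

We now prove (C). A function of a parameter is called Liouvillian if it is
obtained from constants by finitely many algebraic operations,
integrations and exponentiations. We say that a solution is
\emph{expressible by quadratures} if some arc of its profile has a
parametrization by Liouvillian functions. All the profiles found in
Sec.~\ref{sec:sol} have this property.

\subsection{A planar system}

Consider a homogeneous hypersurface of the unit sphere with $g$ distinct
principal curvatures. By M\"unzner's theorem \cite{Mu} these are
$\cot(\theta+j\pi/g)$, $j=0,\dots,g-1$, where $\theta$ is the distance to a
focal set. Their multiplicities $m_j$ alternate between two values $l$ and
$k$, which are equal if $g$ is odd. With $R$ the Euclidean radius, the
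volume density of the orbits is
\begin{equation}
 \Omega=\prod_j\bigl[R\sin(\theta+j\pi/g)\bigr]^{m_j}
 \propto R^N\sin^l\frac{g\theta}2\,\cos^k\frac{g\theta}2,\qquad
 N=\frac{g(k+l)}2 .
 \label{Omega}
\end{equation}
Here $N$ is the dimension of these orbits. On invariant functions the
Laplacian is $\Omega^{-1}\nabla\cdot\Omega\nabla$ in the flat plane with polar
coordinates $(R,\theta)$. So the profiles are the geodesics of
\begin{equation}
 \Omega^2\,(dR^2+R^2d\theta^2).
 \label{metric}
\end{equation}

Type V is the case $g=2$, with $\sqrt q=R\cos\theta$, $r=R\sin\theta$ and
$\Omega=q^{k/2}r^l$. Its region $q<0$ is another real slice of the same
complex metric. We allow complex variables, so both regions are covered.

The curves $R=\text{const}$ are not solutions. Put
\begin{equation}
 s=\tan\frac{g\theta}2,\qquad T=R\frac{d\theta}{dR},\qquad
 m=k+l\ge2,\qquad c=\frac2g\le1 ,
\end{equation}
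so that $cN=m$. The geodesic equation is
$R\,dT/dR=(1+T^2)[\partial_\theta\ln\Omega-(N+1)T]$. Hence $cs\,R\,d/dR$ acts
on functions of $(s,T)$ as the polynomial vector field
\begin{equation}
 Z=s(1+s^2)T\,\partial_s+(1+T^2)\bigl[l-ks^2-(m+c)sT\bigr]\partial_T .
 \label{Z}
\end{equation}
It vanishes at the point $P=(s_0,0)$ with $s_0=\sqrt{l/k}$. This point
represents the cone $\theta=\text{const}$.

\subsection{An inequality at the cone}

Both parts of (C) rest on the following fact. \emph{Let $f$ and $\kappa$ be
holomorphic near $P$ with $Zf=\kappa f$. Suppose that $f(s_0,T)$ vanishes at
$T=0$ to order at most $n$, where $n\ge1$. Then}
\begin{equation}
 \mathrm{Re}\,\kappa(P)>-n\,m\,s_0 .
 \label{ineq}
\end{equation}

Indeed, the linearization of $Z$ at $P$ has eigenvalues $-s_0\nu$, where
\begin{equation}
 \nu^2-(m+c)\nu+2m=0 .
\end{equation}
At $\nu=m$ the left side equals $(2-c)m>0$, and the mean of the two roots
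is $(m+c)/2<m$. So both roots satisfy $0<\mathrm{Re}\,\nu<m$. The lowest
homogeneous part of $f$ at $P$ has some degree $j\le n$. It is an
eigenvector of the linearized field with eigenvalue $\kappa(P)$. Hence
$\kappa(P)$ is a sum of $j$ of the numbers $-s_0\nu$, and Eq.~\eqref{ineq}
follows. For $g=1$ one root equals $m$, which is why catenoids escape the
argument.

\subsection{Killing tensors}

Killing tensors of rank $n$ are the parallel sections of a linear
connection built from the metric, its inverse and its derivatives
\cite{HTY}. Local Killing tensors of the metric \eqref{metric} therefore
form a finite-dimensional space. They continue analytically along every
path in the complex domain $\Omega\ne0$.

In the coordinates $\zeta_\pm=Re^{\pm i\theta}$, $\Omega$ is a homogeneous
polynomial of degree $N$. By Eq.~\eqref{Omega} it does not vanish on the
axes $\zeta_\pm=0$ away from the origin. The Hamiltonian is
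$H\propto p_+p_-/\Omega^2$. Suppose that there is a non-trivial Killing
tensor, and let $n\ge1$ be the smallest rank of one. The operator
$\zeta_+\partial_++\zeta_-\partial_-$, acting on coefficients, preserves the
space of conserved polynomials of degree $n$ in $p_\pm$. Choose an
eigenvector $I$, with eigenvalue $\delta$, in this space taken modulo
$H^{n/2}$ if $n$ is even.

The coefficients of $p_+^n$ and $p_-^n$ in $I$ do not both vanish, since
otherwise $I/H$ would be non-trivial and of lower rank. By symmetry, assume
that the first is nonzero. The $p_+^{n+1}$ term of $\{H,I\}=0$ shows that it
is independent of $\zeta_-$, so it is proportional to $\zeta_+^\delta$. It
continues holomorphically to $\zeta_+=0$, and hence $\delta$ is a
non-negative integer. The eigenvalue of $H^{n/2}$ is $-nN\ne\delta$, so we
may take $I$ to be an exact eigenvector.

Continue $I$ to a neighbourhood of the cone. On unit-speed geodesics,
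\begin{equation}
 I=R^{\delta+nN}f(s,T),
\end{equation}
where $(1+T^2)^{n/2}f$ is a polynomial in $T$ of degree at most $n$.
Conservation of $I$ means $Zf=-s(c\delta+nm)f$. The function $f$ cannot
vanish identically on the line $s=s_0$, because $Z$ is generically
transverse to that line. Now Eq.~\eqref{ineq} gives $\delta<0$, a
contradiction. This proves the first part of (C).

\subsection{Invariant algebraic curves}

Following the method of Darboux, we show that \emph{the only irreducible
algebraic curves in $\CC^2$ invariant under $Z$ are the five lines}
\begin{equation}
 s=0,\qquad s=\pm i,\qquad T=\pm i .
 \label{lines}
\end{equation}

Suppose that there is another one. Multiplying its equation by the complex
conjugate, we obtain real polynomials $F$ and $\kappa$ with $ZF=\kappa F$.
The only invariant lines $s=\text{const}$ are those in Eq.~\eqref{lines}.
So $F$ does not vanish identically on any line $s=\text{const}$ or on
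$T=\pm i$, and its degree $n$ in $T$ is at least one. Comparing the highest
powers of $T$ gives
\begin{equation}
 \kappa=\kappa_0(s)+\kappa_1(s)T-n(m+c)\,sT^2 .
\end{equation}

On the line $T=i$ the equation is $is(1+s^2)F_{,s}=\kappa F$. Hence
$F(s,i)\propto s^{e_0}(s-i)^{e_+}(s+i)^{e_-}$ with non-negative integers
$e_0,e_\pm$, and
\begin{equation}
 \kappa(s,i)=ie_0(1+s^2)+is\bigl[e_+(s+i)+e_-(s-i)\bigr].
 \label{onT}
\end{equation}
Taking the real part for real $s$, we find
\begin{equation}
 \kappa_0(s)=-\bigl[n(m+c)+e_+-e_-\bigr]s .
 \label{k0}
\end{equation}

To bound $e_-$ we evaluate $\kappa(-i,i)$ in two ways. Equation~\eqref{onT}
gives $-2ie_-$. On the line $s=-i$ we have
$(1+T^2)[m+i(m+c)T]F_{,T}=\kappa F$. This gives $-2icn'$, where $n'\le n$ is
the order of $F(-i,T)$ at $T=i$. Thus $e_-=cn'\le cn$. By Eq.~\eqref{k0},
$\kappa(P)\le-nms_0$, which contradicts Eq.~\eqref{ineq}.

\subsection{Solutions by quadratures}

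We first show that no closed rational 1-form $\eta$ on $\CC^2$ satisfies
\begin{equation}
 \eta(Z)=\mathrm{div}\,Z .
 \label{eta}
\end{equation}
Near a generic point of a non-invariant curve, choose coordinates with
$Z=\partial_1$ in which the curve is $y^1=0$. Then $\eta_1$ is holomorphic
by Eq.~\eqref{eta}. So is $\partial_1\eta_2=\partial_2\eta_1$, and hence $\eta_2$
has no pole along the curve. The poles of $\eta$ thus lie on the lines
\eqref{lines}, none of which contains $P$. At $P$ the left side of
Eq.~\eqref{eta} vanishes, while the right side is $-(m+c)s_0\ne0$. So
$\eta$ does not exist.

Singer's theorem \cite{Singer} states that a planar polynomial vector field
with a Liouvillian first integral admits such a form. Hence $Z$ has no
Liouvillian first integral. For individual solutions we use a parametric
version, proved in the Appendix: \emph{such a form also exists if a single
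non-algebraic integral curve has a Liouvillian parametrization}.

Now take a profile that is expressible by quadratures. The variables $s$
and $T$ are algebraic in the Cartesian coordinates of the profile and
their derivatives, so they are Liouvillian too. If $(s,T)$ is not constant,
it must trace an invariant algebraic curve, that is, one of the lines
\eqref{lines}. But $s=0$ consists of singular orbits, $s=\pm i$ is the light
cone $R=0$, and $T=\pm i$ means $Q=0$. None of these is a membrane.
Therefore $(s,T)$ is constant, and Eq.~\eqref{Z} gives $T=0$ and $s^2=l/k$.
The solution is the cone, which for type V is
\begin{equation}
 k\,|\by|^2=l\,(|\bx'|^2-uv).
\end{equation}
This completes the proof of (C).

\section{Summary and discussion}
\label{sec:sum}

We have classified the cohomogeneity-one membranes in Minkowski spacetime
of every dimension. Each reduced equation has been either integrated or
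proved to be non-integrable.

For $D=4$ the result can be stated in the notation of Ref.~\cite{KKI}. The
class $(\bK_y+\bL_z,\ a\bP_z+\bK_z-\bL_y)$ is type III. It is solved by
Eq.~\eqref{III}, and $a=0$ gives the solution of that paper. The
non-Abelian class $(\bK_y+\bL_z,\ -\bK_x+a\bP_z)$ is type IV and is solved by
Eq.~\eqref{IVsol}. For $a\ne0$ it shows that the geodesic reduction fails
already in flat four-dimensional spacetime, whatever metric is put on the
orbit space. The case $g\ge2$ of type VI does not occur for $D=4$. Thus
$(\bL_z,\bK_z)$, which is type V, is the only non-integrable class. Its only
solution by quadratures is $t^2+x^2+y^2=z^2$.

A solution lying in a flat subspace remains a solution in a larger
spacetime. Type V therefore provides, for all $p\ge2$ and $D\ge p+2$,
cohomogeneity-one $p$-branes that are not expressible by quadratures. So
the integrability of all such strings \cite{KKIstring,Ida} does not extend
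to any higher $p$.

Statement (C) also applies to the $O(k+1)\times O(l+1)$-invariant minimal
hypersurfaces of Euclidean space, which arise in the Bernstein problem
\cite{BDG}. Apart from the cones, none of them is algebraic or even given
by quadratures. Algebraic solutions of a related profile equation, for
biconservative hypersurfaces, are discussed in Ref.~\cite{BSV}.

The classification is local, and we have not studied how pieces of
different types can be joined. Non-integrability is meant in the senses
proved in Sec.~\ref{sec:non}; it does not imply chaos, since the system
\eqref{Z} is planar. A full classification in higher codimension, or in de
Sitter and anti-de Sitter spacetimes, is not attempted here.

\appendix*
\section{Integral curves with a Liouvillian parametrization}

We prove the criterion used in Sec.~\ref{sec:non}. The underlying idea,
that quadratures produce a solvable Lie algebra whose action on a line is
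affine, goes back to Lie. It is used for first integrals in
Ref.~\cite{Casale}.

Let $\CC=K_0\subset\dots\subset K_j$ be a tower of differential fields with
derivation $\partial$ and constants $\CC$. Each step adjoins an algebraic
element, or a transcendental $t$ with $\partial t=a$ or $\partial t=at$, where
$a$ lies in the preceding field. Suppose that $s,T\in K_j$ are algebraically
independent and parametrize an integral curve of $Z$. The form
$\omega=\iota_Z(ds\wedge dT)$ is then nonzero and satisfies $\omega(\partial)=0$.
Continue the tower by (transfinitely many) steps of the same kinds, without
new constants, to a field $K$ closed under integrals and exponentials of
integrals. Differential forms below are algebraic forms of $K$ over $\CC$.

Let $\LL$ be the complex Lie algebra of derivations of $K$ over $\CC$ that
commute with $\partial$. It has two properties.

First, a 1-form or 2-form that vanishes on $\LL$ is zero. To see this, let
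$\delta$ be a derivation from a field of the tower into $K$ that commutes with
$\partial$. It extends across the next step: uniquely if the step is
algebraic, and otherwise by $\delta t=\int\delta a$ or $\delta t=t\int\delta a$.
So for each transcendental generator $t$ there is an element of $\LL$ that
kills all earlier generators and sends $t$ to $1$ or $t$. These elements
pair with the basis $\{dt\}$ in a triangular matrix with nonzero diagonal,
which proves the property.

Second, the $j$th derived algebra of $\LL$ kills $s$ and $T$. Indeed, two
elements that vanish on $K_{i-1}$ send the next generator $t$ both to
constants or both to constant multiples of $t$. Their commutator therefore
vanishes on $K_i$.

Since $\omega$ depends on two variables, $d\omega=\eta_0\wedge\omega$ for some
rational form $\eta_0$. Choose a nonzero $E\in K$ with
$\partial E=-\eta_0(\partial)E$, and put $\omega_1=E\omega$ and
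$\eta_1=\eta_0+dE/E$. Then
\begin{equation}
 d\omega_1=\eta_1\wedge\omega_1,\qquad
 \omega_1(\partial)=\eta_1(\partial)=0 .
\end{equation}
For $\delta\in\LL$ we get
$\partial(\omega_1(\delta))=d\omega_1(\partial,\delta)=0$, so $\omega_1(\delta)$ is a
constant. Hence $\omega_1([\delta,\delta'])=-d\omega_1(\delta,\delta')$. It follows
that the kernel $\LL_0$ of $\omega_1$ is a subalgebra of codimension one in
$\LL$. By the second property it contains the $j$th derived algebra.

Let $\mathcal I$ be the last term of the derived series that is not
contained in $\LL_0$, and choose $e\in\mathcal I$ with $\omega_1(e)=1$. Since
$\LL=\LL_0+\mathcal I$ and $[\mathcal I,\mathcal I]\subset\LL_0$, the subspace
$\mathcal I\cap\LL_0$ is an ideal of $\LL$. The quotient of $\mathcal I$ by it is
one-dimensional, and $\LL$ acts on it by the character
\begin{equation}
 \chi(\delta)=\omega_1([\delta,e])=d\omega_1(e,\delta).
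\end{equation}
Thus the 1-form $\chi=\iota_ed\omega_1=\eta_1(e)\omega_1-\eta_1$ takes constant
values on $\LL$ and vanishes on commutators. By the first property,
$d\chi=0$. Also $d\omega_1=-\chi\wedge\omega_1$. Consequently
\begin{equation}
 \eta=-\chi-dE/E\qquad\text{satisfies}\qquad
 d\eta=0,\quad d\omega=\eta\wedge\omega .
 \label{aff}
\end{equation}

It remains to make $\eta$ rational in $s$ and $T$. It is defined over a
finitely generated extension of $\CC(s,T)$, that is, on a variety that maps
dominantly to $\CC^2$. Restrict it to a surface that is not contained in its
polar set and still maps dominantly to $\CC^2$. Then average over the
finitely many sheets of this surface. Both operations preserve
Eq.~\eqref{aff}, and the result is a rational form on $\CC^2$. Finally,
$d\omega=(\mathrm{div}\,Z)\,ds\wedge dT$ and
$\eta\wedge\omega=\eta(Z)\,ds\wedge dT$, so this form satisfies
Eq.~\eqref{eta}.

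\end{document}
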